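\documentclass[12pt]{amsart}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}

\theoremstyle{definition}
\newtheorem*{notation}{Additional notation}
\newtheorem*{outline}{Outline of the proof}

\newcommand{\et}{\quad\mbox{and}\quad}
\newcommand{\bP}{\mathbb{P}}
\newcommand{\bQ}{\mathbb{Q}}
\newcommand{\bR}{\mathbb{R}}
\newcommand{\bZ}{\mathbb{Z}}
\newcommand{\fp}{{\mathfrak{p}}}
\newcommand{\Kbar}{{\bar{K}}}
\newcommand{\rmH}{\mathrm{H}}
\newcommand{\uU}{\mathbf{U}}
\newcommand{\Vbar}{\overline{V}}

\begin{document}

\baselineskip=17pt

\title[Approximation by conjugates on a curve]
{Simultaneous approximation by conjugate algebraic numbers
on a curve: a short proof}
\author{Claude}
\date{Autonomous unpublished manuscript}
\subjclass{Primary 11J13; Secondary 11J82}
\keywords{simultaneous approximation, conjugate algebraic numbers,
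coprime polynomials, heights}

\begin{abstract}
A theorem of D.~Roy states that real, complex or $p$-adic
transcendental numbers $\xi_1,\dots,\xi_t$ lying in a field of
transcendence degree one can be approximated simultaneously by
conjugate algebraic numbers of degree $n$, with an exponent linear in
$n$. We give a short proof, over any number field and at any place,
with weaker hypotheses and a slightly larger exponent. We attach to
each $\xi_i$ two coprime polynomials which are small at that point,
and we multiply. The proof uses no duality of convex bodies, no Hankel
matrices and no transcendence criterion.
\end{abstract}

\maketitle

\section{Introduction}
\label{intro}

E.~Wirsing \cite{Wi} showed in 1961 that a transcendental real number
can be approximated by algebraic numbers of degree at most $n$ with an
exponent of about $n/2$. In 1969, H.~Davenport and W.~M.~Schmidt
\cite{DS} obtained a comparable exponent for algebraic integers, by
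passing to a dual problem which they studied through Hankel matrices.
Their method was refined by M.~Laurent \cite{La}, and was extended by
D.~Roy and M.~Waldschmidt \cite{RW} to the approximation of one number
by several conjugates.

For $t\ge 2$ unrelated numbers $\xi_1,\dots,\xi_t$, approximation by
conjugates with an exponent linear in $n$ is in general impossible
\cite[Prop.~10.2]{RW}. The main theorem of Roy's paper \cite{Ro} shows
that it is possible when $(\xi_1,\dots,\xi_t)$ lies on an algebraic
curve defined over the ground field. His proof combines adelic
duality, Hankel matrices, heights of subspaces, an auxiliary
polynomial with multiplicities, and a version of Gel'fond's criterion
for curves which rests on the elimination estimates of
Yu.~V.~Nesterenko.

For a single real number, J.~Schleischitz \cite{S1,S2} observed that
the Hankel matrices can be replaced by two coprime polynomials which
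are small at that number. The purpose of this note is to deduce Roy's
theorem from such one-point constructions. Two steps are added to them,
which we have not seen elsewhere. The first is to pass from one point
to $t$ points by taking products. The second is to make the $t$
constructions work at a common scale, namely the height of one
algebraic point of the curve.

The next section states the result, outlines the proof, and indicates
the origin of the other ideas that it uses.

\section{Main result and notation}
\label{results}

Let $K$ be a number field of degree $d$, and let $w$ be a place of
$K$. For each place $v$, let $K_v$ be the completion of $K$ at $v$ and
let $d_v$ be its local degree. As in \cite{Ro}, the absolute value
$|\ |_v$ is the one which restricts on $\bQ$ to the usual real or
$p$-adic absolute value raised to the power $d_v/d$, so that the
product formula holds. The height $\rmH(\alpha)$ of an algebraic
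number $\alpha$ is the maximum modulus of the coefficients of its
minimal polynomial over $\bZ$. A prime ideal $\fp$ of
$K[x_1,\dots,x_t]$ has rank $t-1$ when its zero set $V$ is a curve.
Its degree is then the degree of the closure $\Vbar$ of $V$ in
$\bP^t$.

\begin{theorem}
\label{thm}
Let $n,t\ge 1$ be integers, let $\fp$ be a prime ideal of
$K[x_1,\dots,x_t]$ of rank $t-1$ and degree $D$, and let
$(\xi_1,\dots,\xi_t)\in K_w^t$ be a zero of $\fp$. Suppose that
\[
 n\ge 3Dt \et [K(\xi_i):K]>\frac{n}{3Dt} \quad (1\le i\le t).
\]
Then infinitely many algebraic numbers $\alpha$ of degree $n$ over $K$
have distinct conjugates $\alpha_1,\dots,\alpha_t\in K_w$ over $K$
with
\begin{equation}
 \label{eq:thm}
 \max_{1\le i\le t}|\xi_i-\alpha_i|_w
 \le \rmH(\alpha)^{-n/(3dDt^2)}.
\end{equation}
\end{theorem}

Let $s$ be the number of distinct terms in $\xi_1,\dots,\xi_t$, and
let $m$ be the largest multiplicity of a term. Roy's theorem
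\cite[Thm.~2.1]{Ro} assumes $n\ge 4Dst$ and $[K(\xi_i):K]\ge n/(Dt)$,
and gives the exponent $n/(4dDmst)$. Since $ms\ge t$, it is contained
in Theorem \ref{thm}. As in \cite{Ro}, the $\xi_i$ may be repeated or
algebraic, and the point may be singular on $V$. We do not treat
Theorems 2.2 and 2.3 of \cite{Ro}, which are sharper results for
special sequences such as arithmetic and geometric progressions.

\begin{outline}
Let $k=\lfloor n/(3Dt)\rfloor$. Proposition \ref{main} provides, for
arbitrarily large $X$ and for each $i$, two coprime polynomials of
height $\ll X$ whose values at $\xi_i$ are $\ll X^{-k}$. Their
products, multiplied by powers of the variable, span the polynomials
of degree at most $n$. In \S\ref{deduction}, we round the coordinates
of a suitable polynomial in a basis of such products. This gives an
irreducible polynomial of height about $X^t$ with a root within about
$X^{-k-1}$ of each $\xi_i$. The rounding argument, with its use of
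Eisenstein's criterion, is due to Davenport and Schmidt \cite{DS} (see
\cite{DK} for a recent application). The polynomial to be rounded is
modelled on that of \cite[\S4]{Ro}.

The proposition is proved by separating two cases. If no polynomial of
degree at most $k$ is unusually small at $\xi_i$, then every large $X$
is suitable for $\xi_i$. We show this in \S\ref{ordinary} by
Schleischitz's argument for \cite[Thm.~3.1]{S2}. Otherwise, in
\S\ref{curve}, we lift an unusually small polynomial to an algebraic
point of the curve. This is the simplest instance of the elimination
step used in \cite{Ph} and in the appendix of \cite{Ro}, and we prove
it directly. In \S\ref{proof}, the coordinates of this point supply
the first polynomial of each missing pair. The second is chosen with
too small a height to share a factor with the first, a device which
goes back to Wirsing \cite{Wi} (see also the proof of
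\cite[Thm.~2.3]{BS}).
\end{outline}

\begin{notation}
We keep the hypotheses of Theorem \ref{thm} and the integer $k$ above.
Thus
\begin{equation}
 \label{eq:k}
 1\le k\le \frac{n}{3Dt}<k+1
 \et
 [K(\xi_i):K]>k \quad (1\le i\le t).
\end{equation}
Constants, including those implied by $\ll$ and $\asymp$, depend only
on $K$, $w$, $n$, $\fp$ and $\xi_1,\dots,\xi_t$. All polynomials to
which we apply estimates have degree at most $Dn$.

(i) We write $E_r$ for the space of polynomials in $K[T]$ of degree at
most $r$. For each $v$, we extend $|\ |_v$ to an algebraic closure of
$K_v$, in which we embed a fixed algebraic closure $\Kbar$ of $K$.

(ii) For a polynomial $P$ in one or several variables, $\|P\|_v$ is
the largest $v$-adic absolute value of its coefficients. If $P\neq0$
has coefficients in $K$, its height is
$\rmH(P)=\prod_v\|P\|_v\ge 1$.

(iii) For non-zero $P\in K[T]$ and $1\le i\le t$, we put
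\[
 \Delta_i(P)=|P(\xi_i)|_w\prod_{v\neq w}\|P\|_v.
\]
Like $\rmH(P)$, this is unchanged when $P$ is multiplied by an element
of $K^\times$. For $K=\bQ$, $K_w=\bR$ and a primitive $P\in\bZ[T]$, it
is simply $|P(\xi_i)|$.
\end{notation}

\section{Heights and geometry of numbers}
\label{tools}

We use four classical facts.

\smallskip
(A) \emph{The lemmas of Gauss and Gel'fond} \cite[\S1.6]{BG}. For
polynomials of bounded degree in a bounded number of variables, we
have $\|PQ\|_v=\|P\|_v\|Q\|_v$ if $v$ is ultrametric, and
$\|PQ\|_v\asymp\|P\|_v\|Q\|_v$ if $v$ is Archimedean. So $\rmH$ and
$\Delta_i$ are multiplicative up to bounded factors, and
$\rmH(P)\ll\rmH(R)$ whenever $P$ divides $R\neq0$. In particular, a
root $\alpha$ of a non-zero $P\in E_n$ has $\rmH(\alpha)\ll\rmH(P)^d$,
since its minimal polynomial over $\bZ$ divides the product of the $d$
conjugates of $P$.

\smallskip
(B) \emph{Northcott's theorem} \cite[\S1.6]{BG}. Up to scalar factors,
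there are only finitely many non-zero polynomials over $K$, in given
variables, of bounded degree and bounded height.

\smallskip
(C) \emph{Dirichlet's theorem.} For $1\le r\le n$, $1\le i\le t$ and
each sufficiently large $X$, there is a non-zero $P\in E_r$ with
\[
 \rmH(P)\le X \et \Delta_i(P)\ll X^{-r}.
\]
Indeed, the conditions $\|P\|_w\le X$, $|P(\xi_i)|_w\le cX^{-r}$ and
$\|P\|_v\le1$ for $v\ne w$ define an adelic convex body of volume
$\gg c^d$. For a large enough constant $c$, it contains a non-zero
element of $E_r$ by Minkowski's theorem \cite[Thm.~3]{BV}.

\smallskip
(D) \emph{Strong approximation} \cite[\S\S14--15]{Ca}. There is a
constant $c_K>0$ such that, for each idele $(\rho_v)$ with
$\prod_v|\rho_v|_v\ge c_K$ and each adele $(y_v)$, some $a\in K$
satisfies $|a-y_v|_v\le|\rho_v|_v$ for all $v$. When all $y_v$ are
zero, one can take $a\ne0$.

\section{The main Proposition and deduction of the Theorem}
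\label{deduction}

The following statement is proved in \S\ref{proof}. Its point is that
the same $X$ serves for all indices.

\begin{proposition}
\label{main}
There is an unbounded set of real numbers $X\ge2$ for each of which,
and for each $i=1,\dots,t$, there exist coprime non-zero polynomials
$A_i,B_i\in K[T]$ with
\begin{equation}
 \label{eq:pair}
 \deg(A_iB_i)\le 3Dk,\qquad
 \rmH(A_i),\,\rmH(B_i)\ll X,\qquad
 \Delta_i(A_i),\,\Delta_i(B_i)\ll X^{-k}.
\end{equation}
\end{proposition}

We deduce Theorem \ref{thm} from it. Let $X$ tend to infinity in this
set, and choose $\delta,\lambda\in K_w^\times$ with
\[
 |\delta|_w\asymp X^{-k-1} \et |\lambda|_w\asymp X^t\log X.
\]
For each $i$, let $J_i=\{j\,;\,\xi_j=\xi_i\}$ and let $m_i$ be the
cardinality of $J_i$.

\subsection{A basis of products}
Let $C_j$ be $A_j$ or $B_j$. By (D), there is $a\in K^\times$ with
$|a|_v\le\|C_j\|_v^{-1}$ for $v\neq w$ and
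$|a|_w\ll\prod_{v\ne w}\|C_j\|_v$. Replacing $C_j$ by $aC_j$, we may
assume that
\[
 \|C_j\|_v\le1\quad(v\ne w),\qquad
 \|C_j\|_w\ll X,\qquad
 |C_j(\xi_j)|_w\ll X^{-k}\asymp X|\delta|_w.
\]
By Taylor's formula, $\|C_j(\xi_i+\delta T)\|_w$ is then
$\ll X|\delta|_w$ for $j\in J_i$, and $\ll X$ for all $j$.

By \eqref{eq:k}, we can write $n=n_1+\cdots+n_t$ with integers
$n_j\ge3Dk$. As $A_j$ and $B_j$ are coprime, each element of $E_{n_j}$
has the form $MA_j+NB_j$ with $\deg N<\deg A_j$. Here $NB_j$ lies in
$E_{n_j}$, and hence so does $MA_j$. Thus $E_{n_j}$ is spanned by the
polynomials $T^rA_j$ and $T^rB_j$ that it contains. Since $E_n$ is
spanned by products of elements of $E_{n_1},\dots,E_{n_t}$, it has a
basis $P_0,\dots,P_n$ made of polynomials $T^rC_1\cdots C_t$ with
$C_j\in\{A_j,B_j\}$. They satisfy
\begin{equation}
 \label{eq:basis}
 \|P_\ell\|_w\ll X^t
 \et
 \|P_\ell(\xi_i+\delta T)\|_w\ll X^t|\delta|_w^{m_i}
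 \quad(1\le i\le t).
\end{equation}
For $v\neq w$, we have $\|P_\ell\|_v\le1$ if $v$ is ultrametric, and
$\|P_\ell\|_v\ll1$ otherwise.

\subsection{Rounding}
Fix an ultrametric place $u\ne w$ and a uniformizer $\pi$ of $K_u$.
Define $y_{\ell,w}\in K_w$ and $y_{\ell,u}\in K_u$ by
\[
 \lambda\prod_{j=1}^t(T-\xi_j-j\delta)=\sum_{\ell=0}^n y_{\ell,w}P_\ell
 \et
 T^n+\pi=\sum_{\ell=0}^n y_{\ell,u}P_\ell.
\]
By (D), there are $a_0,\dots,a_n\in K$ with
\[
 |a_\ell-y_{\ell,w}|_w\ll1,\qquad
 |a_\ell-y_{\ell,u}|_u\le|\pi|_u^2,\qquad
 |a_\ell|_v\le1\quad(v\ne u,w).
\]
Put $P=\sum_\ell a_\ell P_\ell$. Then
$\|P-(T^n+\pi)\|_u\le|\pi|_u^2$, so $P$ has degree $n$ and is
irreducible over $K$ by Eisenstein's criterion. We also have
$\prod_{v\ne w}\|P\|_v\ll1$ and $\|P\|_w\ll|\lambda|_w+X^t$. Hence
$\rmH(P)\ll X^t\log X$.

\subsection{The roots}
Fix $i$. By \eqref{eq:basis}, the polynomial
$\lambda^{-1}\delta^{-m_i}P(\xi_i+\delta T)$ differs from
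\[
 \prod_{j\in J_i}(T-j)
 \prod_{j\notin J_i}\big(\xi_i-\xi_j+\delta(T-j)\big)
\]
by a polynomial of norm $\ll X^t/|\lambda|_w\ll1/\log X$. As
$X\to\infty$, it therefore converges, among the polynomials of degree
at most $n$ over $K_w$, to a non-zero constant multiple of
$\prod_{j\in J_i}(T-j)$. The integer $i$ is a simple root of this
limit. By the implicit function theorem over $K_w$ (Hensel's lemma if
$w$ is ultrametric), $P$ has for large $X$ a root
$\alpha_i=\xi_i+\delta\beta_i$, where $\beta_i\in K_w$ tends to $i$.

For large $X$, the roots $\alpha_1,\dots,\alpha_t$ are thus distinct,
and
\[
 0<|\xi_i-\alpha_i|_w\ll X^{-k-1}\quad(1\le i\le t).
\]
Let $\alpha\in\Kbar$ be a root of $P$. By (A) and \eqref{eq:k},
\[
 \rmH(\alpha)^{n/(3dDt^2)}
 \ll (X^t\log X)^{n/(3Dt^2)}=o(X^{k+1}).
\]
So \eqref{eq:thm} holds for large $X$. Since $|\xi_1-\alpha_1|_w$ is
non-zero and tends to $0$, infinitely many numbers $\alpha$ arise.
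This proves Theorem \ref{thm}. \qed

\section{Construction of coprime polynomials}
\label{ordinary}

Put $\omega=D(k+1)-1$. We call an index $i$ \emph{ordinary} if
$\Delta_i(Q)\rmH(Q)^\omega$ has a positive lower bound as $Q$ runs
through the irreducible polynomials of $K[T]$ of degree at most $k$.
Otherwise we call it \emph{exceptional}.

\begin{lemma}
\label{lem:ordinary}
If $i$ is ordinary then, for every sufficiently large $X$, there are
coprime non-zero $A_i,B_i\in K[T]$ satisfying \eqref{eq:pair}.
\end{lemma}

\begin{proof}
We have $2k+\omega=3Dk-(D-1)(2k-1)\le3Dk\le n$. By (C), there are
non-zero $A_i\in E_k$ and $N\in E_{k+\omega}$ of height at most $X$
with $\Delta_i(A_i)\ll X^{-k}$ and $\Delta_i(N)\ll X^{-k-\omega}$.
Write $N=MB_i$, where $M$ is the product of the irreducible factors of
$N$ of degree at most $k$, counted with multiplicity. Then $B_i$ is
coprime to $A_i$, and $\deg(A_iB_i)\le 2k+\omega\le 3Dk$. By (A), both
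$M$ and $B_i$ have height $\ll X$. As $i$ is ordinary, (A) also gives
$\Delta_i(M)\gg\rmH(M)^{-\omega}\gg X^{-\omega}$. Hence
$\Delta_i(B_i)\ll\Delta_i(N)/\Delta_i(M)\ll X^{-k}$.
\end{proof}

\section{Construction of points on the curve}
\label{curve}

From elimination theory we need only the existence of the Chow form of
$\Vbar$ \cite[Ch.~X]{HP}. This is a polynomial $F(\ell,\ell')$ over
$K$ in the coefficients of two linear forms $\ell,\ell'$ in
$x_0,\dots,x_t$, homogeneous of degree $D$ in the coefficients of
each. Over any algebraically closed extension of $K$, it vanishes
exactly when $\ell$ and $\ell'$ have a common zero on $\Vbar$. (If
$\Vbar$ is reducible over $\Kbar$, it is the product of the Chow forms
of the components.)

Let $\uU=(U_1,\dots,U_t)$ be new variables and let
$\theta=\xi_1U_1+\cdots+\xi_tU_t$. For non-zero $R\in K[T,\uU]$, put
\[
 \Delta(R)=\|R(\theta,\uU)\|_w\prod_{v\ne w}\|R\|_v.
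\]
This too is invariant under $K^\times$ and, by (A), multiplicative up
to bounded factors. To a point $z=(z_0:\cdots:z_t)$ of $\Vbar(\Kbar)$,
written with its first non-zero coordinate equal to $1$, we attach
\[
 L_z=z_0T-z_1U_1-\cdots-z_tU_t
 \et
 \Phi_z=\prod_{z'}L_{z'},
\]
where $z'$ runs through the distinct conjugates of $z$ over $K$. Then
$\Phi_z$ is an irreducible homogeneous polynomial of $K[T,\uU]$, and
$\Delta(\Phi_z)=0$ only if $(1:\xi_1:\cdots:\xi_t)$ is one of the
$z'$. The points of $V$ are those with $z_0=1$. They include all but
finitely many points of $\Vbar$.

\begin{lemma}
\label{lem:lift}
Let $1\le i\le t$, and let $Q\in K[T]$ be monic and irreducible, of
degree at most $Dk$, with $Q(x_i)\notin\fp$. Let $Z$ be the set of
points $z\in\Vbar(\Kbar)$ such that $z_i=az_0$ for some root $a$ of
$Q$. Then there is a non-zero $R\in K[T,\uU]$ of degree $D\deg Q$,
whose irreducible factors are the $\Phi_z$ with $z\in Z$, such that
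\[
 \rmH(R)\ll\rmH(Q)^D \et \Delta(R)\ll\Delta_i(Q)\rmH(Q)^{D-1}.
\]
\end{lemma}

\begin{proof}
The polynomial
\[
 G(S,T,\uU)=F(Sx_0-x_i,\ Tx_0-U_1x_1-\cdots-U_tx_t)
\]
is independent of $Q$, has degree at most $D$ in $S$, and is
homogeneous of degree $D$ in $(T,\uU)$. Put
\[
 R=\prod_{Q(a)=0}G(a,T,\uU)\in K[T,\uU].
\]
By the defining property of $F$, the zero set of $R$ in $\Kbar^{t+1}$
is the union of the hyperplanes $L_z=0$ with $z\in Z$. The set $Z$ is
finite, because $\fp$ is the prime ideal of a curve and
$Q(x_i)\notin\fp$. So $R$ is non-zero and has the stated degree and
factors.

For each $v$ and each root $a$, we have
$\|G(a,T,\uU)\|_v\le c_v\|T-a\|_v^D$. By (A), it follows that
$\|R\|_v\le c'_v\|Q\|_v^D$. Here $c_v$ and $c'_v$ are independent of
$Q$ and equal to $1$ for almost all $v$. This gives the bound for
$\rmH(R)$.

For $S=\xi_i$ and $T=\theta$, both linear forms in the definition of
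$G$ vanish at the point $(1:\xi_1:\cdots:\xi_t)$ of $\Vbar$. So
$G(S,\theta,\uU)$ is divisible by $S-\xi_i$ in $K_w[S,\uU]$, and
therefore
\[
 \|G(a,\theta,\uU)\|_w\ll|\xi_i-a|_w\,\|T-a\|_w^{D-1}.
\]
Multiplying over the roots $a$, we get
$\|R(\theta,\uU)\|_w\ll|Q(\xi_i)|_w\|Q\|_w^{D-1}$. Together with the
estimates at the places $v\ne w$, this gives the bound for
$\Delta(R)$.
\end{proof}

\begin{lemma}
\label{lem:points}
Suppose that $i$ is exceptional. Then
\begin{itemize}
\item[(i)] there are points $z\in V(\Kbar)$ with $\rmH(\Phi_z)$
 arbitrarily large, such that $\deg\Phi_z\le Dk$ and
 $\Delta(\Phi_z)\le\rmH(\Phi_z)^{-k}$;
\item[(ii)] $\fp\cap K[x_i]=\{0\}$.
\end{itemize}
\end{lemma}

\begin{proof}
Let $Q$ run through a sequence of monic irreducible polynomials of
degree at most $k$ along which $\Delta_i(Q)\rmH(Q)^\omega\to0$. By
\eqref{eq:k} we have $Q(\xi_i)\ne0$, and so $Q(x_i)\notin\fp$. Since
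$\omega=Dk+D-1$, the polynomials $R$ of Lemma \ref{lem:lift} satisfy
\[
 \Delta(R)\rmH(R)^k\ll\Delta_i(Q)\rmH(Q)^{\omega}\longrightarrow0.
\]
Each $R$ has at most $Dk$ irreducible factors, counted with
multiplicity. By (A), we can choose one of them, $\Phi_z$ with
$z\in Z$, in such a way that $\Delta(\Phi_z)\rmH(\Phi_z)^k\to0$. These
numbers are non-zero, because $Z$ is stable under conjugation and, as
$Q(\xi_i)\neq0$, does not contain $(1:\xi_1:\cdots:\xi_t)$. Hence
infinitely many points $z$ occur. We discard the finitely many which
are not in $V$, and (i) follows from (B).

Take one of the remaining points $z$ and the corresponding $Q$, so
that $Q(z_i)=0$. If the prime ideal $\fp\cap K[x_i]$ were non-zero,
its monic irreducible generator would vanish at $z_i$ and at $\xi_i$.
It would then equal $Q$, contrary to $Q(\xi_i)\ne0$. This proves (ii).
\end{proof}

\section{Proof of the main Proposition \ref{main}}
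\label{proof}

If all indices are ordinary, Lemma \ref{lem:ordinary} proves the
proposition. Otherwise, apply Lemma \ref{lem:points}\,(i) to one
exceptional index. Let $z$ be one of the resulting points, with
\[
 X=\rmH(\Phi_z)
\]
large. Lemma \ref{lem:ordinary} provides $A_i$ and $B_i$ for this $X$
whenever $i$ is ordinary. Now let $i$ be any exceptional index, and
let $Q$ be the minimal polynomial of $z_i$ over $K$.

Setting $U_i=1$ and $U_j=0$ for $j\ne i$ in $\Phi_z$, we obtain
\[
 A_i(T)=\prod_{z'}(T-z'_i),
\]
which is a power of $Q$ of degree at most $Dk$. As $\Phi_z$ is
homogeneous, each coefficient of $A_i$ is a coefficient of $\Phi_z$,
and $A_i(\xi_i)$ is a coefficient of $\Phi_z(\theta,\uU)$. Therefore
\[
 \rmH(A_i)\le X \et \Delta_i(A_i)\le\Delta(\Phi_z)\le X^{-k}.
\]

By Lemma \ref{lem:points}\,(ii), we have $Q(x_i)\notin\fp$. So Lemma
\ref{lem:lift} applies to $i$ and $Q$, and yields a multiple $R$ of
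$\Phi_z$. This gives $X\ll\rmH(R)\ll\rmH(Q)^D$. By (A), there is thus
a constant $c>0$ such that every non-zero multiple of $Q$ in $E_{Dk}$
has height greater than $cX^{1/D}$. For large $X$, (C) provides a
non-zero $B_i\in E_{Dk}$ with
\[
 \rmH(B_i)\le cX^{1/D}
 \et
 \Delta_i(B_i)\ll (X^{1/D})^{-Dk}=X^{-k}.
\]
This $B_i$ is not a multiple of $Q$, so it is coprime to $A_i$. Since
$\deg(A_iB_i)\le2Dk$, all the conditions \eqref{eq:pair} hold. As $X$
can be taken arbitrarily large, the proof is complete. \qed

\end{document}
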